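\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\e}{\varepsilon}
\newcommand{\bS}{{\bf S}^2}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\It}{\mathcal{I}_t}
\newcommand{\Iw}{\mathcal{I}_w}
\newcommand{\Rv}{\mathcal{R}}
\newtheorem{Def}{Definition}
\newtheorem{theore}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{Rem}{Remark}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Ergodicity and soft chaos in the two-body problem on the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The classical two-body problem on the sphere $\bS$ with a central
interaction of small range $\e$ is studied. The interaction may be an
elastic collision of hard discs, a cut-off Coulomb or Newton
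potential, or another dispersing potential. For arbitrary masses we
prove that the reduced system is ergodic, has nonzero Lyapunov
exponents and has a Bernoulli collision map on an explicit open set of
levels of energy and angular momentum. The share of these levels in
the energy surface stays bounded away from zero as $\e\to0$. In
particular, the metric entropy is positive.

For hard discs we also show that the levels of small angular momentum
are almost filled by invariant tori. Thus chaotic and quasi-periodic
motions both have positive measure.
\end{abstract}

\section{Introduction}

The sphere has no Galilean boosts, so the mass center of two
interacting particles cannot be separated from their relative motion.
Reduction by the isometry group leaves a system with two degrees of
freedom, which was described by Shchepetilov and Stepanova
\cite{ShSt}. They point out that computer experiments display soft
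chaos in this system, that is, chaotic and regular regions side by
side, and they expect the problem to be nonintegrable in every sense.
Further numerical evidence is given in \cite{BMK}, \cite{BMB}.

Rigorous results are much weaker than this picture. Meromorphic
nonintegrability was proved for particular potentials, first in the
restricted problem \cite{Zi}, \cite{MP} and then in the full one
\cite{Sh}. Bolotin \cite{Bol} constructed hyperbolic invariant sets
for potentials with a Newtonian singularity and a small mass ratio.
These sets exclude analytic integrals, but they have measure zero. We
know of no central interaction on a sphere for which chaotic motions
were shown to have positive measure, or for which a reduced level was
shown to be ergodic.

On the flat torus such results are classical. Two hard discs are
ergodic after reduction \cite{Si}, \cite{SW}, and so is the motion in
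various potentials \cite{Ku}, \cite{Kn}, \cite{DL}. On the sphere the
free motion refocuses a beam dispersed by a collision. For a billiard
one can avoid this by choosing the table \cite{GSG}. For two particles
there is no table to choose, and the free paths are arbitrarily long.

In the present paper we prove ergodicity for dispersing interactions
of small range $\e$ and for all masses. First, we write the dynamics
as a composition of a scattering map with iterates of a twist map.
Focusing turns out to be dangerous only near the two motions in which
both particles run along one great circle. Secondly, we show that
focusing is absent if the rotation numbers of these two motions lie on
a prescribed side of fractions with denominators of order $\e^{-1/2}$,
at a distance of order $\e$. This arithmetic condition is the main new
ingredient, and it holds on a positive proportion of levels. Thirdly,
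we prove that each such level is ergodic, with a Bernoulli collision
map (theorem \ref{main}). Hence the metric entropy is positive, and on
an open invariant part of the energy surface there is not even a
measurable additional integral of the reduced system (corollary
\ref{cor}). Finally, for hard discs we find invariant tori of positive
measure on the same energy surface (theorem \ref{tori}). This proves
soft chaos for two hard discs.

As in \cite{Bol}, we view an orbit as a chain of close encounters, but
here all chains must be controlled at once. The passage from
hyperbolicity to the Bernoulli property follows the scheme developed
for linked twist maps in \cite{BE}, \cite{Wo}, \cite{Pr}. We use
published results of Katok and Strelcyn \cite{KS} and of Marklof and
Str\"ombergsson \cite{MS}, and the small twist theorem. They are
stated where they are needed.

\section{Notations}

Let $x_1,x_2$ be the positions of the particles on the unit sphere
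$\bS\subset\mathbb{R}^3$ and let $\rho$ be the distance between them.
Normalize the masses by $m_1+m_2=1$ and put $m=m_1m_2$. The energy and
the angular momentum are
$$
H=\frac12\sum_{i=1}^2m_i|\dot x_i|^2+U(\rho),\qquad
J=\sum_{i=1}^2m_i\,x_i\times\dot x_i .
$$
A {\it level} is the three-dimensional space $\{H=E,\ |J|=j\}/\SO(3)$
with its Liouville measure. For $0<j^2<2E$ we label it by the positive
numbers $w,t$, where
\begin{equation}\label{wt}
2E=j^2+mw^2,\qquad t=j/w .
\end{equation}
For free particles at the moment of a coincidence, $w$ is the relative
speed and $j$ is the speed of the mass center.

The interaction is either the elastic reflection at $\rho=\e$ (hard
discs), or the potential
\begin{equation}\label{pot}
U(\rho)=g\e(\cot\rho-\cot\e)+V(\rho^2/\e^2)\ \ (\rho\leqslant\e),\qquad
U(\rho)=0\ \ (\rho\geqslant\e).
\end{equation}
Here $g\in\mathbb{R}$ and $V\in C^\infty[0,1]$ are fixed, and
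$V(1)=0$. For $g<0$ collisions are regularized in the usual way.

The {\it flat limit} is the planar motion of a particle of mass $m$
and energy $mw^2/2$. It is either reflected by the unit disc, or moves
inside this disc in the potential $U_0(\varrho)=g(1/\varrho-1)+V(\varrho^2)$,
where $\varrho$ is the radius. Write its impact parameter as
$\sin\chi$, $|\chi|\leqslant\pi/2$, and let $\Theta(\chi)$ be a
continuous branch of its deflection angle.

\begin{Def}\label{disp}
The interaction is dispersing at speed $w$ if $\Theta'\ne0$ on
$[-\pi/2,\pi/2]$. For a potential we also require that $mw^2>U_0'(1)$
and that every orbit of the flat limit leaves the unit disc.
\end{Def}

\begin{Rem}\label{examples}
Hard discs are dispersing at all speeds, since $|\Theta'|=2$. The
cut-off Coulomb and Newton potentials ($V=0$, $g\ne0$) are dispersing
whenever $mw^2+g>0$. Indeed, the inner arcs then lie on conics which
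are unbounded or have major semiaxis greater than $1$. Symmetry with
respect to the Runge--Lenz vector gives $\tan(\Theta/2)=\pm k\cot\chi$
with $k=g/(mw^2+g)$, so $|\Theta'|=2|k|/(\sin^2\chi+k^2\cos^2\chi)$.
\end{Rem}

Fix compact intervals $\It\subset(0,\infty)\setminus\{m_1,m_2\}$ and
$\Iw\subset(0,\infty)$, and assume that the interaction is dispersing
at all speeds in $\Iw$. All estimates below are uniform in
$(t,w)\in\It\times\Iw$, and $\e$ is sufficiently small. Unless stated
otherwise, the positive constants $c,C$ and those implied by
$\lesssim$, $\asymp$, $O(\cdot)$ do not depend on $\e$. We write
$\lambda=\sqrt\e$, and $\ii$ is the imaginary unit.

\section{Special form of the free motion}

In this section $U=0$.

\subsection{The section of closest approach}

Let $\Sigma$ be the set of states of a level with $\rho<b_0$ at which
the time derivative of $\langle x_1,x_2\rangle$ vanishes. The second
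derivative equals $-w^2$ at $\rho=0$. So for small $b_0$ the surface
$\Sigma$ is transversal to the flow, and every visit to the region
$\rho<b_0$ crosses it exactly once.

A state in $\Sigma$ has the following form in a unique positive
orthonormal frame $e_1,e_2,e_3$:
\begin{gather*}
x_1=e_1\cos m_2b+e_2\sin m_2b,\qquad x_2=e_1\cos m_1b-e_2\sin m_1b,\\
\dot x_i=s\,e_3\times x_i+y_ie_3,\qquad y_1>y_2 .
\end{gather*}
Here $|b|=\rho$, and equations (\ref{wt}) become
$$
y_1^2+y_2^2-2y_1y_2\cos b=w^2,\qquad s^2+m_1y_1^2+m_2y_2^2=2E .
$$
Put $y=m_1y_1+m_2y_2$ and $\alpha=\arg(y+\ii s)$. At $b=0$ the
equations say that $y_1-y_2=w$ and $y^2+s^2=j^2$. Hence $\Sigma$ is an
annulus with smooth coordinates $(\alpha,b)$. At $b=0$, $\alpha$ is
the angle between the relative velocity and the velocity of the mass
center. Reversal of velocities changes the signs of $e_2,e_3$ and acts
on $\Sigma$ as
$$\Rv(\alpha,b)=(\alpha,-b).$$

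\subsection{Twist maps}

Let $v_i=|\dot x_i|$, let $\n_i$ be the unit vector along
$x_i\times\dot x_i$, and let $\theta$ be the angle between $\n_1$ and
$\n_2$. Then
$$
j^2=m_1^2v_1^2+m_2^2v_2^2+2mv_1v_2\cos\theta,\qquad
w^2=v_1^2+v_2^2-2v_1v_2\cos\theta .
$$
Thus two planar vectors of lengths $v_1,v_2$ at the angle $\theta$
have a weighted mean of length $j$ and a difference of length $w$. Let
$I$ be the cosine of the angle between this mean and this difference.
It is an integral of the free motion, and
\begin{equation}\label{speeds}
\begin{gathered}
v_1^2=j^2+2m_2jwI+m_2^2w^2,\qquad v_2^2=j^2-2m_1jwI+m_1^2w^2,\\
v_1v_2\sin\theta=jw\sqrt{1-I^2}.
\end{gathered}
\end{equation}
Both speeds are positive because $t\ne m_1,m_2$. The ratio $v_1/v_2$
has positive derivative with respect to $I$. On $\Sigma$ one has
$I=\cos\alpha+O(b)$.

For $|I|<1$ let $\varphi_i$ be the angle from $\n_1\times\n_2$ to
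$x_i$ in the direction of motion. Then $(I,\varphi_1,\varphi_2)$ are
coordinates on the level and $\dot\varphi_i=v_i$. The particles
coincide exactly when $(\varphi_1,\varphi_2)$ is $(0,0)$ or
$(\pi,\pi)$. Take a small $\delta_0>0$. In each of the following
invariant regions we define a sign $\sigma$ and a complex coordinate
$z$, and we put $\psi=\varphi_1-\sigma\varphi_2$.

\begin{enumerate}
\item In the {\it middle region} $|I|<1-\delta_0$ take $\sigma=-1$ and
$z=(2+I)e^{\ii\varphi_1}$.

\item In the {\it polar regions} $\pm I>1-2\delta_0$ take
$z=e^{\ii\varphi_1}\sin\theta$, and let $\sigma$ be the value of
$\cos\theta$ at $I=\pm1$, namely
$$\sigma_+=\sign(t-m_1),\qquad\sigma_-=\sign(t-m_2).$$
One has $-z=\langle\n_2,\dot x_1/v_1\rangle+\ii\langle\n_2,x_1\rangle$.
Also, $\psi$ is the angle from $x_2$ to $x_1$ after $x_2$ is moved by
the shortest rotation taking $\sigma\n_2$ to $\n_1$. By
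(\ref{speeds}), $I$ is a smooth function of $|z|^2$ with nonzero
derivative. Hence $(z,\psi)$ are smooth coordinates in the whole polar
region, including $I=\pm1$, where $|\dot\psi|=w$.
\end{enumerate}

Write $z=X+\ii Y=re^{\ii\varphi}$. In each region the return map of
the section $\psi\in2\pi\Z$ is
\begin{equation}\label{twist}
f(z)=e^{\ii\beta(r^2)}z,\qquad \beta=\frac{2\pi v_1}{|v_1-\sigma v_2|},
\end{equation}
and $\beta'=d\beta/d(r^2)\ne0$. At $I=1$ one has $v_1=j+m_2w$ and
$v_1-\sigma v_2=w$. Since $v_1/v_2$ decreases away from this pole,
$\beta(0)=2\pi(t+m_2)$ and $\sign\beta'=\sigma_+$. At $I=-1$ one has
$v_1=|j-m_2w|$ and $v_1-\sigma v_2=-\sigma w$, which gives
$\beta(0)=2\pi|t-m_2|$ and $\beta'>0$. If $t<m_2$, we replace $z$ by
$\bar z$ and $\beta$ by $-\beta$ in this last region.

Both $\Sigma$ and the section $\psi\in2\pi\Z$ contain the curve
$\rho=0$, which is the curve $Y=0$. The flow over a short time
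identifies neighborhoods of this curve in the two sections. The
antipodal map of $\bS$ commutes with the flow, preserves $\rho$ and
$\psi$, and sends $z$ to $-z$. We have proved the following statement.

\begin{lemma}\label{charts}
In each of the three regions a neighborhood of $\{b=0\}$ in $\Sigma$
is smoothly identified with a neighborhood of $\{Y=0\}$ in a disc or
an annulus of the $z$-plane. The curve $b=0$ goes to $Y=0$, and
$|b(-z)|=|b(z)|$. The successive passages of a free orbit through this
neighborhood are those iterates of the map (\ref{twist}) which fall
into it. One has $|\beta'|\asymp1$, and in the polar regions
$$\beta(0)=\pi t_\pm,\qquad t_\pm:=2(t\pm m_2),\qquad\sign\beta'=\sigma_\pm .$$
\end{lemma}

\section{The collision map}

Let $A=\{|b|<\e\}\subset\Sigma$. On $A$ we use the coordinates
$\alpha$ and $B=b/\e=\sin\chi$. Let $F$ be the first return map of the
free flow to $A$. Define the scattering map $K$ as follows. The free
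orbit through $a\in A$ enters the region $\rho<\e$ at some state.
Follow the true motion from this state until it leaves the region or
is reflected. The resulting state lies on another free orbit, whose
closest approach during this visit is $K(a)$.

Both maps preserve the smooth area $\mu$ induced on $\Sigma$ by the
reduced symplectic form, and
$$\Rv F\Rv=F^{-1},\qquad\Rv K\Rv=K^{-1}.$$
We call $T=K\circ F$ the {\it collision map}.

\begin{lemma}\label{scat}
All orbits in the region $\rho<\e$ leave it. In the coordinates
$(\alpha,\chi)$ the map $K$ is a smooth diffeomorphism of the closed
annulus, equal to the identity on its boundary. As $\e\to0$ it tends
in $C^1$ to $(\alpha,\chi)\mapsto(\alpha+\Theta(\chi),\chi)$, for the
proper choice of the sign of $\Theta$.
\end{lemma}
\begin{proof}
Multiply lengths and time by $1/\e$. In a stereographic coordinate
$u\in\mathbb{C}$ the metric becomes $|du|^2/(1+\e^2|u|^2/4)^2$. Let
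$\xi_i,\eta_i\in\mathbb{C}$ be the coordinates and momenta of the
particles, and put
$$
\xi=\xi_1-\xi_2,\quad Q=m_1\xi_1+m_2\xi_2,\quad
\eta_1=m_1P+\eta,\quad\eta_2=m_2P-\eta .
$$
The ratio $\rho/(\e|\xi|)$ is smooth in $(\xi,Q,\e)$ and equals $1$ at
$\e=0$. The Killing fields $1+\e^2u^2/4$, $\ii(1-\e^2u^2/4)$, $\ii u$
and their momenta $P_1,P_2,P_3$ are smooth up to $\e=0$, and
$j^2=P_1^2+P_2^2+\e^2P_3^2$.

For $g=0$ the potential has no singularity, and for $g>0$ the energy
keeps $\xi$ away from zero. For $g<0$ make the Levi-Civita
substitution $\xi=\zeta^2$, $\eta=\varpi/(2\bar\zeta)$ and use the
Hamiltonian $|\xi|(H-E)$. It is smooth, because the kinetic energy is
a combination of $|\eta|^2,\eta,\bar\eta,1$ with smooth coefficients.
The $P_k$ remain smooth because the Killing fields are holomorphic.

The conditions $Q=0$, $P>0$ define a slice for the isometry group. On
this slice the energy bounds $|\xi||\eta_i|^2$, so $P=j+O(\e)$.
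Therefore the part $\rho\leqslant\e$ of the level is a compact
manifold with boundary which, together with its flow, depends smoothly
on $\e\geqslant0$. At $\e=0$ it is the flat limit. The same holds for
the free flow and for the coordinates $(\alpha,B)$.

The boundary $\rho=\e$ is a torus. The two circles $\dot\rho=0$ divide
it into the entry and exit annuli. On these circles $\ddot\rho>0$ for
the free flow and, by definition \ref{disp}, for the inner flow. By
compactness all inner orbits leave for small $\e$, as they do for
$\e=0$. The exit time $\tau$ is smooth on the closed entry annulus:
near the circles apply the implicit function theorem to
$(\rho(\tau)/\e-1)/\tau=0$. So the map from entry to exit is smooth up
to the boundary, is the identity there, and depends smoothly on $\e$.
For hard discs this map is the reflection, which has the same
properties.

It remains to check that $(\alpha,\chi)$ are smooth coordinates on the
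two closed annuli. The function $1-B^2$ on the torus is smooth and
nonnegative, and it vanishes at $\dot\rho=0$. Hence it equals
$\dot\rho^2$ times a smooth function, which is $w^{-2}$ at $\e=0$.
Thus $\cos\chi$ and $\sin\chi$ are smooth on each closed annulus. The
functions $(\alpha,\chi)$ are coordinates there for $\e=0$, and so for
small $\e$.
\end{proof}

Almost every free orbit has irrational $v_1/v_2$ and therefore visits
$A$. So, up to a null set, the reduced flow is a special flow over $T$
with an integrable roof function.

Put $C_0=5/\min|\Theta'|$. Call a tangent vector {\it horizontal} if
$|dB|\leqslant C_0|d\alpha|$, and {\it vertical} if
$|dB|\geqslant2C_0|d\alpha|$. The same words apply to $C^1$ curves.
Primes on coordinates will refer to the image point. Since
$|dB|\leqslant|d\chi|$, lemma \ref{scat} shows that $dK$ sends
vertical vectors strictly inside the horizontal cone, with
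\begin{equation}\label{Kexp}
|d\alpha'|\geqslant c|d\chi|\geqslant c|dB| .
\end{equation}
If a vertical curve has $B$-extent $\delta$, its $K$-image thus has
$\alpha$-extent at least $c\delta$. If the curve has an end on
$\partial A$, its $\chi$-extent is at least $\sqrt\delta$, and the
image has $\alpha$-extent at least $c\sqrt\delta$.

\section{Levels without focusing}

\subsection{Admissible values of $t$}

Let $L$ be a large constant, to be fixed in lemma \ref{flight}.

\begin{Def}\label{adm}
A number $t\in\It$ is admissible if for each of the signs $\pm$ there
is an irreducible fraction $p/q$ such that
\begin{equation}\label{window}
1<L^5q\sqrt\e<2,\qquad
L^4\e<\sigma_\pm\left(\frac pq-t_\pm\right)<2L^4\e .
\end{equation}
The set of admissible numbers is denoted by $G_\e$. It is open in
$\It$.
\end{Def}

\begin{lemma}\label{many}
Suppose that $m_1$ is irrational, or that $\It$ does not lie between
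$m_1$ and $m_2$. For each $L\geqslant2$ there is $c>0$ such that
$\liminf_{\e\to0}|G_\e\cap\mathcal I|\geqslant c|\mathcal I|$ for
every interval $\mathcal I\subset\It$.
\end{lemma}
\begin{proof}
First let $4m_2=k/d$ be rational. By assumption $\sigma_+=\sigma_-$.
Put $q_0=L^{-5}\e^{-1/2}$. Take $q\in(q_0,2q_0)$ divisible by $d^2$
and $p$ coprime to $q$. Every prime factor of $q$ divides $q/d$, so
$\tilde p=p-kq/d$ is also coprime to $q$. Since
$\tilde p/q-t_-=p/q-t_+$, the fraction $p/q$ yields an interval of
length $L^4\e/2$ on which both conditions hold. These intervals are
disjoint, because distinct fractions differ by at least
$1/(4q_0^2)>L^4\e$. The number of them inside $\mathcal I$ is
$$\sum_q\left(2|\mathcal I|\,\phi(q)+O(\sqrt q)\right)\geqslant cq_0^2|\mathcal I|$$
for small $\e$, where $\phi$ is the Euler function. This gives the
claim.

Now let $m_2$ be irrational, and consider the unimodular lattices
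$$\Lambda_\pm(t)=\left\{\left(q\lambda,\,(p-qt_\pm)/\lambda\right):\ p,q\in\Z\right\}.$$
By \cite[Theorem 5]{MS}, an expanding horocycle segment, embedded
diagonally in a product of quotients of ${\rm SL}(2,\mathbb R)$ by
incommensurable lattices, becomes equidistributed with respect to the
product Haar measure. Apply this to the conjugates of ${\rm SL}(2,\Z)$
by the shears with parameters $\mp2m_2$. They are incommensurable
because $4m_2\notin\mathbb Q$. Thus, for $t$ uniform in $\mathcal I$,
the pair $(\Lambda_+,\Lambda_-)$ tends in law to a pair of independent
Haar distributed lattices. Condition (\ref{window}) says that
$\Lambda_\pm$ has a primitive vector $(u,v)$ with $1<L^5u<2$ and
$L^4<\sigma_\pm v/u<2L^4$. This defines a nonempty open set of pairs,
independent of $\e$. Its Haar measure can be taken as $c$.
\end{proof}

\subsection{Expansion during a free flight}

\begin{lemma}\label{flight}
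There is $L$ such that the following holds for small $\e$ and
$t\in G_\e$. Let $n\geqslant1$, let $a$ and $f^na$ belong to $\bar A$,
and let $f^ka\notin A$ for $0<k<n$. Then the image under $df^n$ of a
horizontal vector at $a$ satisfies
\begin{equation}\label{Fexp}
|dB'|\geqslant c\left(\frac1{\sqrt\e}+n+\frac{n\sin^2\alpha}{\e}\right)|d\alpha|,
\qquad|d\alpha'|\leqslant C\sqrt\e\,|dB'| .
\end{equation}
In particular, it lies strictly inside the vertical cone.
\end{lemma}
\begin{proof}
The coordinate change of lemma \ref{charts} does not depend on $\e$
and takes $b=0$ to $Y=0$. Hence
$\{|Y|\leqslant c\e\}\subset A\subset\{|Y|\leqslant C\e\}$, and on
$\bar A$
$$
\partial Y/\partial\alpha=O(\e),\quad\partial b/\partial X=O(\e),\quad
|\partial X/\partial\alpha|\asymp1,\quad|\partial b/\partial Y|\asymp1 .
$$
For a horizontal vector this gives $|dX|\asymp|d\alpha|$,
$dY=O(\e)dX$ and $d(r^2)=2(X+O(\e^2))dX$. From
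$dz'=e^{\ii n\beta}dz+\ii n\beta'z'\,d(r^2)$ we get
\begin{gather*}
dX'=O(1+n\e)\,dX,\qquad dY'=\left(D+O(\e+n\e^2)\right)dX,\\
D:=\sin n\beta+2n\beta'XX' .
\end{gather*}
It suffices to prove that
\begin{equation}\label{D}
|D|\geqslant c_L\left(\lambda+n\e+nr^2\right).
\end{equation}
Indeed, then $|dY'|\asymp|D\,dX|$ and
$|dX'|\leqslant C_L|dY'|/\lambda$. So $|db'|\asymp|dY'|$ and
$|d\alpha'|\leqslant C_L|db'|/\lambda$. Since $b=\e B$ and
$|\sin\alpha|\lesssim r$, this is (\ref{Fexp}).

In the rest of the proof the implied constants do not depend on $L$.
We take $L$ large and then $\e$ small. After a conjugation of $z$, if
necessary, we may assume that $\beta'>0$.

Whenever $\e/r$ is small, the arguments of $z$ and $z'$ are within
$O(\e/r)$ of $\pi\Z$. Then $n\beta=l\pi+\Delta$ with $l\in\Z$, the
sign of $XX'$ is $(-1)^l$, and
\begin{equation}\label{DM}
|D|=|\sin\Delta+M|,\qquad|\Delta|\lesssim\e/r,\qquad
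M:=2n\beta'|XX'|\asymp nr^2 .
\end{equation}
In the middle region $r\asymp1$, and (\ref{D}) follows at once.

In a polar region put $\omega=\beta-\pi p/q$. By (\ref{window})
\begin{equation}\label{omega}
q\asymp L^{-5}/\lambda,\qquad-\omega(0)\asymp L^4\e,\qquad
\omega-\omega(0)\asymp r^2 .
\end{equation}
We consider the cases $r\geqslant\lambda$ and $r<\lambda$ separately.

\begin{enumerate}
\item Let $r\geqslant\lambda$. Then (\ref{DM}) applies,
$|\Delta|\lesssim\lambda$ and $\Delta=n\omega+\pi(np-lq)/q$. Since
$nr^2\geqslant n\e$, it is enough to show that $|D|\gtrsim M$ and
$M\geqslant c_L\lambda$.
\begin{enumerate}
\item Suppose $np\ne lq$. As $1/q\asymp L^5\lambda$, we have
$n|\omega|\geqslant\pi/(2q)$. By (\ref{omega}),
$|\omega|\lesssim L^4r^2$. Hence $M\gtrsim1/(L^4q)\asymp L\lambda$, and
$M$ dominates $|\Delta|$.

\item Suppose $np=lq$. Then $q$ divides $n$, so
$M\gtrsim q\e\asymp L^{-5}\lambda$, and $\Delta=n\omega$. If
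$r\geqslant L^{7/4}\lambda$, then
$$M\gtrsim qr^2\gtrsim L^{1/4}\e/r\gtrsim L^{1/4}|\Delta| .$$
If $r<L^{7/4}\lambda$, then $|\omega|\asymp L^4\e\geqslant L^{1/2}r^2$,
and $|\Delta|\gtrsim L^{1/2}M$. In both situations one term in
(\ref{DM}) dominates the other, and $|D|\gtrsim M$.
\end{enumerate}

\item Let $r<\lambda$. Then $\omega<0$ and $q|\omega|\asymp\lambda/L$,
which is much less than $1/q$. Since $nr^2\leqslant n\e$, it is enough
to show that $|D|\geqslant c_L\lambda$ and $n\leqslant C_L/\lambda$.
\begin{enumerate}
\item Suppose $n\leqslant q$. The distance from $n\beta$ to $\pi\Z$
equals $q|\omega|$ for $n=q$, and it is at least
$\pi/q-q|\omega|\geqslant q|\omega|$ for $n<q$. So
$|\sin n\beta|\gtrsim\lambda/L$, while the second term of $D$ is
$O(q\e)=O(L^{-5}\lambda)$. Both bounds follow.

\item Suppose $n>q$. Consider angles modulo $\pi$, which is legitimate
because $A=-A$. The angles $\varphi+k\beta$, $1\leqslant k\leqslant q$,
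meet every arc of length $2\pi/q$, and the corresponding points are
outside $A$. Therefore $\e/r\lesssim1/q$, and (\ref{DM}) applies. The
function $b$ is monotone in $\varphi$ near $\varphi=0$. So $A$ cuts
from the circle $|z|=r$ an arc $(\gamma_-,\gamma_+)$ of small length
$h\asymp\e/r>\lambda$. In particular, $q|\omega|<h/4$.

Take the arguments $\varphi,\varphi'$ of $z,z'$ in
$[\gamma_-,\gamma_+]$. The map $f^q$ shifts angles by $-q|\omega|$.
Neither $f^qa$ nor $f^{n-q}a$ lies in $A$, so
$$\varphi-q|\omega|\leqslant\gamma_-,\qquad\varphi'+q|\omega|\geqslant\gamma_+ .$$
Hence $\Delta=\varphi'-\varphi\geqslant h/2$. Thus the two terms in
(\ref{DM}) have the same sign, and $|D|\gtrsim\lambda$.

Finally, one of the first $q$ iterates has its angle in
$[\gamma_+,\gamma_++2\pi/q]$. Under $f^q$ this angle decreases by steps
shorter than $h$, so it cannot jump over the arc. Therefore
$n\leqslant2q+2\pi/(q|\omega|)\lesssim L/\lambda$.\qedhere
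\end{enumerate}
\end{enumerate}
\end{proof}

From now on $L$ is fixed and $t\in G_\e$.

\section{Ergodicity of the reduced two-body problem}

By (\ref{Kexp}) and (\ref{Fexp}), $dT$ maps the horizontal cone
strictly into itself and multiplies $|d\alpha|$ there by at least
$c/\sqrt\e$. Likewise the differential of $T^{-1}=\Rv FK\Rv$ maps the
vertical cone strictly into itself and expands it. We must show that
this expansion is not defeated by the discontinuities.

Call $a\in A$ {\it regular} if for some $n=n(a)\geqslant1$ one has
$f^na\in A$ and $f^ka\notin\bar A$ for $0<k<n$. Regular points form an
open set, on which $T$ is smooth. The length $|W|$ of a horizontal
curve $W$ is its $\alpha$-extent. A {\it piece} of $W$ is an open
subarc consisting of regular points. A vertical curve is {\it full} if
it joins the two boundary circles of $A$.

\begin{lemma}\label{growth}
Let $W\subset A$ be a horizontal curve and let $\kappa=\pm1/2$. For
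every sufficiently large $k$ the map $FT^k$ sends some subarc of $W$
smoothly onto a full vertical curve on which
$|\cos\alpha-\kappa|<1/10$.
\end{lemma}
\begin{proof}
Let us first study an open horizontal arc $W$ of length $\ell$ which
lies in one of the three regions and has no piece with a full
$F$-image. Put $W_0=W$ and
$$W_n=\{a\in W:\ f^ka\notin A\ \mbox{for}\ 1\leqslant k\leqslant n\}.$$

Suppose that $W_{n-1}$ is an interval. By lemma \ref{flight} the
function $B\circ f^n$ is strictly monotone on each component of the
relatively open set $W_{n-1}\setminus W_n$. The interior of such a
component is a piece. Indeed, if one of its points had
$f^ka\in\partial A$ with $0<k<n$, then by the same lemma some nearby
points would enter $A$ at step $k$.

An end of a component that lies in $W_n$ is mapped by $f^n$ to
$\partial A$. This cannot happen at both ends, since the image is not
full. Hence each component reaches an end of $W_{n-1}$. By induction,
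every $W_n$ is an interval (possibly a point or empty), and
$W_{n-1}\setminus W_n$ has at most two components. If $W_n$ is
nonempty, the image of each of them has an end on $\partial A$. So
among all components for all $n$ at most one, which we call
exceptional, lacks this property.

Next we estimate $|W_N|$ for $N\geqslant1/\e$. On $W_N$ the ratio
$\e/r$ is small: either $r\geqslant\lambda$, or the first argument of
case 2(b) above applies. So $\varphi$ stays near one multiple of $\pi$,
$|X|\asymp r\geqslant\e$, and $|d\beta/d\alpha|\geqslant c\e$ along
$W_N$. The angle $\varphi+N\beta$ avoids $\pi\Z$ on $W_N$. Therefore
$|W_N|\leqslant C/(N\e)$. We conclude that the components with
$n\leqslant N:=\lceil C/(\e\ell)\rceil$ have total length at least
$\ell/2$, if $C$ is large enough. This has two consequences.

\begin{enumerate}
\item {\it Every horizontal curve of length at least $\e^{1/10}$ has a
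piece with a full $F$-image.} Otherwise take a subarc $W$ of length
$\ell=\e^{1/10}/5$ on which $|\sin\alpha|\geqslant c\e^{1/10}$. It lies
in one region, since the regions overlap. As $|B|\leqslant1$,
inequality (\ref{Fexp}) gives
$$\frac\ell2\leqslant\sum_{n\leqslant N}\frac{C\e^{4/5}}n\leqslant C\e^{4/5}\ln\frac1\e,$$
which is false for small $\e$.

\item {\it A horizontal curve of length $\ell<\e^{1/10}$ has a piece
with a full $F$-image, or a piece whose $T$-image has length at least
$2\ell$.} Suppose not. By the remarks after (\ref{Kexp}), the $F$-image
of the exceptional component has $B$-extent at most $C\ell$, and those
of the other components have $B$-extent at most $C\ell^2$. Now
(\ref{Fexp}) gives
$$\frac\ell2\leqslant C\sqrt\e\,\ell+\sum_{n\leqslant N}\frac{C\ell^2}n
\leqslant C\ell\left(\sqrt\e+\ell\ln\frac C{\e\ell}\right).$$
The last bracket tends to zero with $\e$, uniformly in
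$\ell<\e^{1/10}$. This is a contradiction.
\end{enumerate}

Starting from any horizontal curve, we therefore reach a full vertical
curve $\gamma$ after finitely many steps. By (\ref{Fexp}), $\alpha$
varies by $O(\sqrt\e)$ on $\gamma$. The difference
$\Theta(\pi/2)-\Theta(-\pi/2)$ is a nonzero multiple of $2\pi$. So by
lemma \ref{scat} the horizontal curve $K\gamma$ has the same ends as
$\gamma$ and winds around $A$ at least once. It contains a subarc of
fixed length on which $|\cos\alpha-\kappa|<1/20$. By statement 1 this
subarc has a piece with a full $F$-image. The map $F$ preserves $I$ and
so changes $\cos\alpha$ only by $O(\e)$. This step can be repeated
indefinitely.
\end{proof}

We use the following criterion of Katok and Strelcyn \cite{KS}; for
this form of it see \cite[Appendix]{Pr} or \cite[Chapter 5]{SOW}. Let
$T$ be a map of a compact surface which preserves a smooth measure
$\mu$, is invertible modulo null sets, and is a diffeomorphism from the
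complement of a closed set $S$ onto its image. Put $d(a)=\dist(a,S)$.
Assume that
\begin{equation}\label{KS}
\mu\{d<\delta\}\leqslant C\delta^c,\qquad
\|d_aT\|+\|d_a^2T\|\leqslant Cd(a)^{-C},
\end{equation}
that the same holds for $T^{-1}$, and that the Lyapunov exponents are
nonzero almost everywhere. Then almost every point has local stable
and unstable manifolds $\gamma^s,\gamma^u$. If for almost all $a,a'$
the curves $T^k\gamma^u(a)$ and $T^{-l}\gamma^s(a')$ intersect
transversally for all large $k,l$, then $T$ is Bernoulli.

\begin{theore}\label{main}
Let the masses be arbitrary and let the interaction be dispersing at
all speeds in $\Iw$. There are $L,\e_0,C>0$ such that for $\e<\e_0$,
$t\in G_\e$ and $w\in\Iw$ the following holds on the level (\ref{wt}).
\begin{enumerate}
\item The collision map is Bernoulli, and its positive Lyapunov
exponent is at least $\frac12\ln(1/\e)-C$.
\item The reduced flow is ergodic and has positive metric entropy with
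respect to the Liouville measure.
\end{enumerate}
If $m_1$ is irrational, or $\It$ does not lie between $m_1$ and $m_2$,
then as $\e\to0$ the set $G_\e$ occupies at least a fixed positive
proportion of every subinterval of $\It$.
\end{theore}
\begin{proof}
Let $S$ be the complement in $\bar A$ of the set of regular points. We
check (\ref{KS}) in each region, with constants that may now depend on
$\e$. The map $f$ preserves area, $\|df^{\pm k}\|\leqslant Ck$ and
$\|d^2f^k\|\leqslant Ck^2$. By Kac's lemma the points of $A$ with return
time at least $N$ have measure at most $C/N$.

If the return time of $a$ is at most $N$ and
$\dist(f^ka,\partial A)>CN\delta$ for $0\leqslant k\leqslant N$, then
the $\delta$-neighborhood of $a$ is regular. Hence
$\mu\{d<\delta\}\leqslant C/N+CN^2\delta$. The choice
$N\asymp\delta^{-1/3}$ gives the first estimate in (\ref{KS}).

The return time is constant on the ball of radius $cd(a)$ around $a$,
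so Kac's bound gives $n(a)\leqslant Cd(a)^{-2}$. The image of this ball
lies in $A$, so $\dist(Fa,\partial A)\geqslant cd(a)/n(a)$. By lemma
\ref{scat} the derivatives of $K$ in the coordinates $(\alpha,B)$ grow
at most as a power of the inverse distance to $\partial A$. This gives
the second estimate. Both estimates pass to $T^{-1}=\Rv FK\Rv$, because
$K^{\pm1}$ are also H\"older continuous and preserve $\mu$.

The expansion of the cones gives the bound on the Lyapunov exponent.
Their strict invariance shows that almost everywhere the unstable
direction is strictly horizontal and the stable one is strictly
vertical. So sufficiently short curves $\gamma^u(a)$ and
$\gamma^s(a')$ are horizontal and vertical respectively.

By lemma \ref{growth}, for all large $k$ the set $T^k\gamma^u(a)$
contains a curve $K\gamma$, where $\gamma$ is full and
$|\cos\alpha-1/2|<1/10$ on $\gamma$. Apply the same lemma to the
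horizontal curve $K\Rv\gamma^s(a')$ and use the identity
$FT^{l-1}K\Rv=\Rv T^{-l}$. For all large $l$ the set
$T^{-l}\gamma^s(a')$ then contains a full vertical curve $\gamma'$ on
which $|\cos\alpha+1/2|<1/10$. The curve $K\gamma$ has the same ends as
$\gamma$ and winds around the annulus, so it crosses $\gamma'$. The
crossing is transversal, since one curve is horizontal and the other
is vertical. Thus $T$ is Bernoulli.

A special flow over an ergodic map is ergodic, and its entropy is
positive by Abramov's formula. The last assertion is lemma \ref{many}.
\end{proof}

\begin{corollary}\label{cor}
Let the masses be arbitrary. Consider hard discs or the cut-off Coulomb
potential ($g>0$) with $E>0$, or the cut-off Newton potential ($g<0$)
with $E>|g|/2$. There is $c>0$ such that for all small $\e$ the surface
$H=E$ contains an open invariant set of normalized Liouville measure at
least $c$, on which all reduced levels are ergodic and have positive
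entropy. On this set every measurable $\SO(3)$-invariant integral is
almost everywhere a function of $|J|$. The flow on the surface $H=E$
has positive metric entropy.
\end{corollary}
\begin{proof}
On this surface $mw^2=2Em/(t^2+m)$. By remark \ref{examples} the
interaction is dispersing for all small $t$. Choose an interval $\It$
of such values below $\min(m_1,m_2)$. Then $|G_\e|\geqslant c$ by
theorem \ref{main}.

For the free system, $(t,I,\varphi_1,\varphi_2)$ with $t\in\It$ and
$|I|\leqslant1/2$ are smooth coordinates on a compact part of the
quotient of the energy surface. So the distribution of $t$ has a
density bounded below on $\It$. The free and the true Liouville
measures coincide for $\rho>\e$, and for both of them the region
$\rho\leqslant\e$ has measure $O(\e^2)$. This gives the bound on the
measure. The remaining claims follow from theorem \ref{main}, since
entropy does not increase under passage to a factor and is the
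integral of the entropies of the levels.
\end{proof}

\section{Invariant tori for small angular momentum}

Some restriction on the level in theorem \ref{main} is necessary.

\begin{theore}\label{tori}
Consider hard discs with arbitrary masses, and fix $E>0$ and a
sufficiently small $\e$. The relative measure of the part of a level
filled by quasi-periodic invariant tori tends to $1$ as $j\to0$.
\end{theore}
\begin{proof}
Attach to a colliding pair an orthonormal frame whose vector $e_3$ is
normal to the great circle through the centers. Up to rotations, a
state just after a collision is determined by the components of $J$ in
this frame. The reduced symplectic form induces the area form on the
sphere $|J|=j$, up to a factor \cite{ShSt}.

For $J=0$ the discs run along a great circle with relative speed
$w=\sqrt{2E/m}$. They collide on its other side and return to the
initial state at the next collision, after the total time
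$4(\pi-\e)/w$. For small $J$ the frame is turned after two collisions
by a rotation which depends analytically on $J$. Write its rotation
vector as $\Omega J+O(|J|^2)$, with a matrix $\Omega$. Since $J$ is
fixed in space, the second return map is
\begin{equation}\label{top}
J\mapsto J+J\times\Omega J+O(|J|^3).
\end{equation}
By the reflection symmetry, $\Omega$ preserves the line of $e_3$ and
the plane $e_3^\perp$. For $J$ parallel to $e_3$ the motion stays on
the great circle, and $\Omega e_3=4(\pi-\e)e_3/w$.

Let $J\perp e_3$, and work to first order in $J$. Before a collision
the angular momentum of the first disc is $\varsigma mw(e_3+\nu)$,
where $\varsigma=\pm1$ and $\nu\perp e_3$. Let $e_3+\nu_*$ be the normal
to the great circle through the centers at this collision. Each $x_i$
is orthogonal to this normal and to the angular momentum of its own
disc. Hence, with unperturbed positions $x_i$,
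$$
\langle x_1,\nu_*-\nu\rangle=0,\qquad
\langle x_2,\nu_*-\nu\rangle=-\frac{\langle x_2,J\rangle}{\varsigma mw}.
$$
The collision adds $-2\varsigma mw(e_3+\nu_*)$ to the angular momentum
of the first disc. So it reverses $\varsigma$ and adds $2(\nu_*-\nu)$ to
$\nu$. Since $\langle x_2,e_3\times x_1\rangle=\varsigma\sin\e$,
$$2(\nu_*-\nu)=\frac{2\langle x_2,J\rangle}{mw\sin\e}\;x_1\times e_3 .$$
By (\ref{top}) the state in the moving frame is restored to first
order after two collisions. So the total change of $\nu$ equals
$\Omega J\times e_3$, and
$$\Omega J=\frac2{mw\sin\e}\sum\langle x_2,J\rangle\,x_1,$$
where the sum is over the two collisions. The vectors $x_1\times x_2$
at these collisions are opposite, so $\Omega$ is symmetric. Its trace
on $e_3^\perp$ is $4\cot\e/(mw)$. Hence $\Omega$ is not a scalar matrix
for small $\e$.

After rescaling to the unit sphere, (\ref{top}) is an analytic
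area-preserving map which differs by $O(j^2)$ from the time $j$ map of
the Euler top $\dot u=u\times\Omega u$. Outside a null set, the sphere
is a finite union of families of closed orbits of this top. In each
family the frequency $\omega_0$ is an analytic function of the action.
It is not constant, since it tends to zero at a separatrix or at a
circle of equilibria. So an arbitrarily large part of the area is
covered by finitely many closed annuli on which $\omega_0'\ne0$.

The small twist theorem \cite[\S\S32--34]{SM}, \cite[\S6.3]{AKN}
concerns exact area-preserving maps of such an annulus which differ
from the rotation by $j\omega_0$ by $o(j)$ in a fixed complex
neighborhood. It states that their quasi-periodic invariant curves
fill the annulus up to a set whose area tends to zero with $j$. It
applies here, and these curves are sections of invariant tori. The
return time is nearly constant, so the theorem follows.
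\end{proof}

\section{Conclusion}

We have shown that the two-body problem on $\bS$ with a short-range
dispersing interaction is ergodic on a positive proportion of its
reduced levels, for all masses. For two small hard discs, corollary
\ref{cor} and theorem \ref{tori} show that chaotic and quasi-periodic
motions both have positive measure on every surface of positive
energy. For this interaction the soft chaos mentioned in \cite{ShSt}
is therefore a theorem. Unlike the flat torus, the sphere has both
ergodic and nonergodic levels.

Two questions remain open. For $t\notin G_\e$ the quantity $D$ in
lemma \ref{flight} may vanish, and we do not know whether the entropy
is positive on all such levels. Also, the proof uses the cut-off in
(\ref{pot}) essentially, so it says nothing about the Newton potential
without cut-off. Both questions seem to require control of tangencies
between stable and unstable directions. Positive entropy in the
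presence of such tangencies has recently been reported for the
standard map \cite{OA}, \cite{Sl}, and it would be interesting to
apply those methods here.

\end{document}
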